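\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\St}{\mathcal S}
\newcommand{\Cor}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\wts}{\xrightharpoonup{2}}
\newcommand{\sts}{\xrightarrow{2}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\sc High-contrast elastic plates: one short proof for all scaling regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

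\begin{abstract}
Bu\v zan\v ci\'c, Cherednichenko, Vel\v ci\'c and \v Zubrini\'c found the limit resolvent, spectrum and dynamics of a thin elastic plate with soft periodic inclusions, treating seven combinations of thickness, period and contrast in turn. We obtain these limits by a single argument. Its main tool is an extension operator that acts on each horizontal section separately and is independent of the thickness. Limit strains are then identified from the Saint-Venant conditions, and the inverse operator is split into an inclusion part and a compact part. The inclusions need only be Lipschitz in every regime.
\end{abstract}

\section{Introduction}

Soft inclusions in a stiff periodic medium act as resonators, and the spectrum of the homogenised medium has gaps. The two-scale theory of this effect is due to Zhikov \cite{Zh}. For a plate there is a second small parameter, the thickness $h$, which competes with the period $\eps$. The paper \cite{BCVZ} derives from three-dimensional elasticity the limit resolvent and the limit spectrum for every value of $\delta=\lim h/\eps\in[0,\infty]$, and deduces the evolution equations by the method of Pastukhova \cite{Pa}. For $\delta=\infty$ the limit spectrum contains the spectra of two half-cylinders, as in the boundary-layer theory of Allaire and Conca \cite{AC}. Perforated plates with $h$ comparable to $\eps$ are also studied in \cite{GJN,CGO}. We know of no other proof of the results of \cite{BCVZ}.

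That proof uses Griso's decomposition of plate displacements and a refinement of it by elliptic regularity. It needs three different extension theorems, a compactness theorem for scaled gradients in three cases, and a duality argument for the strong two-scale compactness of eigenfunctions. The goal of this paper is to reach the same limits without these tools. Three observations replace them.

First, the transverse shear strain is $\nabla u_3+h^{-1}\partial_3(u_1,u_2)$, up to a factor. We extend scalars across a planar hole by an operator $S$, and vector fields by an operator $P$ with $P\nabla=\nabla S$. The shear strain of the extension is then the extension of the shear strain, whatever $h$ is. The other components are controlled just as directly, so one planar construction serves all regimes. It is built from Stein's operator \cite{St} and a classical integral representation. For related constructions with differential forms, see \cite{CM,HLZ}.

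Second, a strain satisfies the Saint-Venant identities. These pass to the two-scale limit, where they can be solved explicitly for each Fourier mode. No information on the full displacement gradient is needed. Describing two-scale limits by differential constraints is an idea taken from \cite{FK,KK}.

Third, at zero frequency the two phases decouple. The inverse operator is asymptotically the Dirichlet inverse on the inclusions plus a fixed compact operator, and spectral convergence follows from weak limits alone. For bulk elliptic systems with H\"older coefficients this splitting is due to Fu and Jing, and Fu used it to study eigenvalues, see \cite[Section 3]{Fu}. In our setting it follows from the resolvent limit and one energy estimate.

The scalings and limit problems are those of \cite{BCVZ}. So, in essence, are the test functions and the use of cut-offs and the Fourier transform on cylinders. Sections \ref{s:not} and \ref{s:main} give the setting and the statements, and Section \ref{s:proofs} the proofs. The Appendix proves three lemmas and is independent of Section \ref{s:proofs}. We assume only textbook material: Korn's and Rellich's theorems on fixed Lipschitz domains, Stein's extension theorem, basic two-scale convergence and basic spectral theory.

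\section{Notation and setup}\label{s:not}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain and let $\gamma_{\rm D}\subset\partial\omega$ have positive length. Put $I=(-1/2,1/2)$, $\Omega=\omega\times I$, $x=(\hat x,x_3)$ and $n=(0,0,1)$. We write $u_*=(u_1,u_2)$ for a vector and $Z_*$ for the upper left $2\times2$ block of a matrix. The map $\iota$ completes a $2\times 2$ matrix by zeros to a $3\times3$ matrix. The symbol $\nabla$ is always the in-plane gradient, $\|\cdot\|$ is an $L^2$ norm, and $a[u]=a(u,u)$ for a bilinear form $a$. For $l>0$ set
\begin{equation}\label{KL}
\begin{gathered}
e_l(u)=\sym(\nabla u\,|\,l^{-1}\partial_3u),\qquad
\Lambda_l(\fa,\fb)=(\fa-x_3\nabla\fb,\ l^{-1}\fb),\\
E(\fa,\fb)=e_l(\Lambda_l(\fa,\fb))=\iota(\sym\nabla\fa-x_3\nabla^2\fb),
\end{gathered}
\end{equation}
where $\fa,\fb$ do not depend on $x_3$. In $e_\infty$ we put $l^{-1}=0$. A superscript $y$ means that $\nabla$ acts in the cell variable $y$.

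\subsection{Differential operators of linear elasticity}

Let $Y=(0,1)^2$ and let $\Y$ be the corresponding torus. Let $Y_0\Subset Y$ be open and Lipschitz, with $Y_1=Y\setminus\overline{Y_0}$ connected. The period $\eps=\eps_h$ tends to zero with $h$. Denote by $\omega_\eps$ the union of the cells $\eps(Y+z)$, $z\in\mathbb Z^2$, contained in $\omega$. The soft part $\Omega_0$ is the union of $\eps(Y_0+z)\times I$ over these cells, and all of $\Omega_1=\Omega\setminus\overline{\Omega_0}$ is stiff. (The connectedness of $Y_1$ and the stiffness of the incomplete cells are implicit in the extension theorems of \cite{BCVZ}.)

On $Y_j$ we are given a measurable elasticity tensor $\C_j(y)$ with the usual symmetries, bounded and uniformly positive on symmetric matrices. The density $\rho(y)$ is bounded between positive constants. Over $\omega_\eps$ these are evaluated at $y=\hat x/\eps$. Over $\omega\setminus\omega_\eps$ the stiff tensor and the density are arbitrary, subject to the same bounds. The resulting density is $\rho_h$, and $(\cdot,\cdot)$ is the density-weighted inner product. The operator $\A_h$ in $L^2_{\rho_h}(\Omega;\R^3)$ is defined by
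\[
a_h(u,v)=h^{-\tau}\int_{\Omega_1}\C_1e_h(u):e_h(v)+h^{-\tau}\mu^2\int_{\Omega_0}\C_0e_h(u):e_h(v)
\]
on $V=\{u\in H^1(\Omega;\R^3):u=0\text{ on }\gamma_{\rm D}\times I\}$. Thus $\A_h$ includes the spectral scaling $h^{-\tau}$.

Put $d=h/\eps$. Let $H^1_{00}$ consist of the fields in $H^1(Y_0\times I;\R^3)$ that vanish on $\partial Y_0\times I$. The form $\int\C_0e^y_d(q):e^y_d(q)$ on $H^1_{00}$ defines an operator $\mathring\A_d$ in $L^2_\rho(Y_0\times I;\R^3)$. Functions on $Y_0$ are always extended by zero.

The material is \emph{planar symmetric} if the entries of $\C_0,\C_1$ with an odd number of indices $3$ vanish. In that case the operators commute with the mirror map $u\mapsto(u_*,-u_3)(\cdot,-x_3)$. Its fixed points are the \emph{membrane fields}.

\subsection{Additional notation}

The unfolding operator $\U=\U_h:L^2(\Omega)\to L^2(\Omega\times Y)$ is
\[
\U f(x,y)=f(\eps\lfloor\hat x/\eps\rfloor+\eps y,x_3)\quad\text{for }\hat x\in\omega_\eps,\qquad \U f=0\quad\text{otherwise}.
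\]
It is a partial isometry. The projection $\U\U^*$ averages in $\hat x$ over cells and tends strongly to the identity. For a bounded sequence, weak two-scale convergence $f_h\wts f$ means $\U f_h\rightharpoonup f$. Strong convergence $f_h\sts f$ means that also $\|f_h\|\to\|f\|$. The inner product of a weakly and a strongly convergent sequence converges. Sequences converging in $L^2(\Omega)$ converge strongly two-scale, $\U^*f\sts f$, and $\theta^\eps:=\theta(x,\hat x/\eps)\sts\theta$ for smooth periodic $\theta$. See \cite{Al,CDG}.

For $u\in V$, let $\tilde u$ be the extension of $u|_{\Omega_1}$ given by Lemma \ref{l:ext}. The \emph{stiff and soft components} of $u$ are
\begin{equation}\label{pq}
p=h^{-\tau/2}\tilde u\in V,\qquad q=s\,\U(u-\tilde u)\in L^2(\omega;H^1_{00}),\qquad\text{where } s=h^{-\tau/2}\mu/\eps.
\end{equation}
Then $u=h^{\tau/2}p+s^{-1}\U^*q$. The number $s$ also gives the scaling of the loads. We put
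\[
\pi=\operatorname{diag}(s,s,1),\qquad Q=\lim_{h\to0}\pi^{-1}.
\]

\subsection{Guide to the scaling regimes}

We assume $d\to\delta$. In regime (M) we also assume $h/\eps^2\to\kappa\in[0,\infty]$; note that $\kappa<\infty$ forces $\delta=0$. The last three columns give the corresponding sections of the arXiv version of \cite{BCVZ}.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|l|l|l|}\hline
&$\tau$&$\mu$&$\delta$&$s$&Resolvent&Spectrum&Evolution\\\hline
(M)&0&$\eps$&$[0,\infty]$&1&3.2.1B, 3.2.2A, 3.2.3A&3.3.3, 3.3.5&3.4.2\\
(B1)&2&$\eps$&$(0,\infty)$&$1/h$&3.2.1A&3.3.2&3.4.1\\
(B2)&2&$\eps h$&$(0,\infty]$&1&3.2.1C, 3.2.3B&3.3.4, 3.3.5&3.4.3\\
(B3)&2&$\eps^2$&$0$&$1/d$&3.2.2B&3.3.4&3.4.4\\\hline
\end{tabular}
\end{center}
We write (B) for any of the three bending regimes.

\section{Main results}\label{s:main}

\subsection{Effective elasticity tensors}

The space $\Cor_\delta\subset L^2(Y\times I;\R^{3\times3}_{\sym})$ of corrector strains consists of the fields
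\[
\begin{array}{lll}
e^y_\delta(\varphi),&\varphi\in H^1(\Y\times I;\R^3),&0<\delta<\infty,\\[2pt]
e^y_\infty(\varphi)+\sym(g\otimes n),&\varphi\in L^2(I;H^1(\Y;\R^3)),\ g\in L^2(I;\R^3),&\delta=\infty,\\[2pt]
E^y(\varphi,\psi)+\sym(g\otimes n),&\varphi\in H^1(\Y;\R^2),\ \psi\in H^2(\Y),\ g\in L^2(Y\times I;\R^3),&\delta=0.
\end{array}
\]
It is closed by Korn's inequality, and smooth $\varphi,\psi,g$ give a dense subset. For symmetric $2\times2$ matrices $A,B$ define
\[
\C^{\rm hom}_\delta[A,B]=\min_{Z\in\iota(A-x_3B)+\Cor_\delta}\int_{Y_1\times I}\C_1Z:Z,\qquad
\C^{\rm r}_jA:A=\min_{Z=Z^\top,\ Z_*=A}\C_jZ:Z.
\]
The Euler--Lagrange equation of the second problem gives, for symmetric $Z,Z'$,
\begin{equation}\label{red}
(\C_jZ)n=0\quad\Longrightarrow\quad\C_jZ:Z'=\C_j^{\rm r}Z_*:Z'_*.
\end{equation}

\begin{proposition}\label{p:coer}
The forms $\C^{\rm hom}_\delta$ and $\C^{\rm r}_j$ are bounded and uniformly positive definite.
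\end{proposition}

\subsection{Limit resolvent equations}\label{s:res}

The limit unknown is a triple $W=(\fa,\fb,q)$, with energy $a[W]=a^1[\fa,\fb]+\int_\omega a^0[q]$.

\emph{Stiff part.} In all regimes $\fa\in H^1_{\gamma_{\rm D}}(\omega;\R^2)$. In (B) we take $\fb\in H^2_{\gamma_{\rm D}}(\omega)$, meaning that $\fb$ and $\nabla\fb$ vanish on $\gamma_{\rm D}$, and
\[
a^1[\fa,\fb]=\int_\omega\C^{\rm hom}_\delta[\sym\nabla\fa,\nabla^2\fb].
\]
In (M), $\fb$ lies in $L^2(\omega)$ if $\kappa=\infty$, in $L^2(\omega;H^2(\Y))$ if $0<\kappa<\infty$, and in $L^2(\omega\times Y)$ if $\kappa=0$. Here
\[
a^1[\fa,\fb]=\int_\omega\C^{\rm hom}_\delta[\sym\nabla\fa,0]+\frac{\kappa^2}{12}\int_{\omega\times Y_1}\C^{\rm r}_1\nabla_y^2\fb:\nabla_y^2\fb,
\]
where the last term is present only for $0<\kappa<\infty$.

\emph{Soft part.} We take $q\in L^2(\omega;\V_0)$, where
\[
\V_0=\begin{cases}
H^1_{00},&0<\delta<\infty,\\
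L^2(I;H^1_0(Y_0;\R^3)),&\delta=\infty,\\
H^1_0(Y_0;\R^2)\times L^2(Y_0),&\text{(M) with }\delta=0,\\
\{\Lambda^y_1(\varphi,\psi):\varphi\in H^1_0(Y_0;\R^2),\ \psi\in H^2_0(Y_0)\},&\text{(B3)}.
\end{cases}
\]
The energy $a^0[q]$ is the integral over $Y_0\times I$ of $\C_0e^y_\delta(q):e^y_\delta(q)$ if $\delta>0$, and of $\C^{\rm r}_0\sym\nabla_yq_*:\sym\nabla_yq_*$ if $\delta=0$.

\emph{Displacement and mass.} To $W$ we attach
\[
U=\begin{cases}(\fa,\fb)+q,&\text{(M)},\\ \Lambda_1(\fa,\fb)+(q_*,0),&\text{(B1)},\\ \fb n+q,&\text{(B2), (B3)},\end{cases}
\qquad m(U,U')=\int_{\Omega\times Y}\rho\,QU\cdot U'.
\]
Let $\V$ be the space of these triples. In (M) with $\kappa<\infty$, the functions $\fb$ and $q_3$ enter only through their sum, and we identify triples with the same $U$, as in \cite{BCVZ}. By Proposition \ref{p:coer} and Korn's inequality, $a+m$ makes $\V$ a Hilbert space.

\begin{theorem}\label{t:res}
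Let $\lambda>0$ and $\pi^{-1}f_h\wts f$. Let $u_h\in V$ solve
\begin{equation}\label{eq:h}
a_h(u_h,v)+\lambda(u_h,v)=\int_\Omega f_h\cdot v\qquad\forall v\in V.
\end{equation}
Then $a_h[u_h]+\|\pi u_h\|^2\le C\|\pi^{-1}f_h\|^2$ and $\pi u_h\wts U$, where $W\in\V$ is the unique solution of
\begin{equation}\label{eq:0}
a(W,W')+\lambda m(U,U')=\int_{\Omega\times Y}f\cdot U'\qquad\forall W'\in\V.
\end{equation}
If $\pi^{-1}f_h\sts f$, then $\pi u_h\sts U$. Moreover, every subsequence has a further one along which the components \eqref{pq} converge as follows.
\begin{enumerate}
\item In {\rm(B)}, $(p_{h*},hp_{h3})\to\Lambda_1(\fa,\fb)$ in $L^2$ and $e_h(p_h)\wts Z\in E(\fa,\fb)+L^2(\omega;\Cor_\delta)$.
\item In {\rm(M)}, $p_{h*}\to\fa$ in $L^2$, $p_{h3}\wts\fb$ and $e_h(p_h)\wts Z\in E(\fa,0)+L^2(\omega;\Cor_\delta)$. If $\kappa<\infty$, then $\partial_3Z_*=-\kappa\nabla_y^2\fb$.
\item $q_h\rightharpoonup q$, except in {\rm(B3)}, where $(q_{h*},dq_{h3})\rightharpoonup q$. Also $e^y_d(q_h)\rightharpoonup Z^0$, with $Z^0=e^y_\delta(q)$ if $\delta>0$ and $Z^0_*=\sym\nabla_yq_*$ if $\delta=0$.
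\end{enumerate}
\end{theorem}

Let $H_0$ be the closure of $\{QU:W\in\V\}$ in $H=L^2_\rho(\Omega\times Y;\R^3)$, and let $\mathcal P$ be the orthogonal projection onto it. The closed form $w\mapsto\min\{a[W]:QU=w\}$ defines the \emph{limit operator} $\A$ in $H_0$. Taking $f_h=\rho_hg_h$ in Theorem \ref{t:res} gives
\begin{equation}\label{res}
g_h\wts g\quad\Longrightarrow\quad(\A_h+\lambda)^{-1}g_h\wts(\A+\lambda)^{-1}\mathcal Pg,
\end{equation}
and the same with strong convergence on both sides.

\subsection{Limit spectrum}\label{s:spec}

Whenever spectra are discussed in regime (M), we assume planar symmetry and restrict $\A_h$, $\A$ and $\mathring\A_d$ to membrane fields, as in \cite{BCVZ}. No symmetry is assumed in (B). For sets, Hausdorff convergence $S_h\to S$ means that each point of $S$ is a limit of points $\lambda_h\in S_h$, and that every finite cluster point of points $\lambda_h\in S_h$ lies in $S$.

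The macroscopic variable is $c=\fa$ in (M) and $c=\fb$ in (B). Put $Jc=(c,0)$ and $Jc=cn$, respectively. Let $\A^{\rm hom}$ be the operator in unweighted $L^2(\omega)$ with the form $a^1[c,0]$ in (M) and $\min_\fa a^1[\fa,c]$ in (B). It has a compact inverse.

Let $\A_0$ be the operator of $a^0$ in the $L^2_\rho$-closure of $\V_0$, restricted to membrane fields in (M). In (B3) we take instead the form $\frac1{12}\int_{Y_0}\C_0^{\rm r}\nabla^2\psi:\nabla^2\psi$ on the fields $\psi n$, $\psi\in H^2_0(Y_0)$. In (B1), $\A_0$ acts in the zero space.

For $\delta<\infty$ the operator $\A_0$ has compact resolvent. For $\delta=\infty$ it is such an operator on $Y_0$, with $x_3$ as a parameter. In both cases it has an orthonormal eigenbasis $\phi_k$ whose eigenvalues $\eta_k>0$ form a set without finite accumulation points. Define $m_k$ by $m_k\cdot c=\int_{Y_0\times I}\rho\,\phi_k\cdot Jc$ for constant $c$. Zhikov's function is
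\[
\beta(\lambda)=\lambda\langle\rho\rangle\,\mathrm{Id}+\sum_{m_k\ne0}\frac{\lambda^2}{\eta_k-\lambda}\,m_k\otimes m_k,\qquad\langle\rho\rangle=\int_Y\rho.
\]
Let $\sigma'(\A_0)$ consist of the eigenvalues that are not poles of $\beta$. Let $\Sigma$ consist of those $\lambda>0$, other than poles, for which $\A^{\rm hom}c=\beta(\lambda)c$ has a solution $c\neq0$.

Finally, for an interval $L$, let $\St_L$ be the operator in $L^2_\rho(Y_0\times L;\R^3)$ with the form $\int\C_0e^y_1(u):e^y_1(u)$ on $H^1$ fields vanishing on $\partial Y_0\times L$. Put $\St_+=\St_{(0,\infty)}$ and $\St_-=\St_{(-\infty,0)}$.

\begin{theorem}\label{t:strip}
As $d\to\infty$, $\sigma(\mathring\A_d)\to\sigma(\St_+)\cup\sigma(\St_-)$. There is $m_0>0$ such that
\[
\sigma_{\rm ess}(\St_\pm)=\sigma(\St_\R)=[m_0,\infty),
\]
and this set contains $\sigma(\A_0)$ when $\delta=\infty$. Under planar symmetry $\sigma(\St_+)=\sigma(\St_-)$, and restriction to membrane fields changes neither $\lim\sigma(\mathring\A_d)$ nor $\sigma(\St_\R)$.
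\end{theorem}

\begin{theorem}\label{t:spec}
The set $\Sigma$ is at most countable, $\sigma(\A)=\sigma'(\A_0)\cup\overline\Sigma$, and
\[
\sigma(\A_h)\to\begin{cases}\sigma(\A),&\delta<\infty,\\ \sigma(\A)\cup\sigma(\St_+)\cup\sigma(\St_-),&\delta=\infty.\end{cases}
\]
In {\rm(B1)}, the $k$-th eigenvalue of $\A_h$, counted with multiplicity, tends to that of $\A\cong\langle\rho\rangle^{-1}\A^{\rm hom}$. The corresponding normalised eigenfunctions converge in $L^2$, along subsequences, to eigenfunctions of $\A$.
\end{theorem}

\begin{remark}\rm
If $\beta$ is scalar, then $\Sigma=\{\lambda>0:\beta(\lambda)\in\sigma(\A^{\rm hom})\}$. This is always so in (B). It is also so in (M) if the inclusion and its material are invariant under a quarter-turn, which is how we read \cite[Assumption 2.1(3)]{BCVZ}. Indeed, the symmetric matrix $\beta(\lambda)$ then commutes with that rotation.
\end{remark}

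\subsection{Limit evolution equations}\label{s:evol}

Theorems \ref{t:res}--\ref{t:spec} are the main results. For completeness we record their consequence for the dynamics under body forces. The variants in \cite{BCVZ} with surface loads, or with loads that are only integrable in time, are not discussed. Two-scale convergence on $(0,T)$ is defined with $t$ as one more variable of integration.

\begin{theorem}\label{t:evol}
Let $\rho_h(\partial_t^2u_h+\A_hu_h)=f_h$ on $(0,T)$, with $u_h(0)=u_h^0$ and $\partial_tu_h(0)=u_h^1$. Suppose that $u_h^j\wts u^j$, $\pi^{-1}f_h\wts f$ and $a_h[u_h^0]\le C$. If $s\to\infty$, suppose also that $s^{-1}f_{h*}$ is bounded in $H^1(0,T;L^2)$.

Then $a_h[u_h]+\|u_h\|^2+\|\partial_tu_h\|^2\le C$ on $[0,T]$, $\pi u_h\wts U$ and $\partial_tu_h\wts\partial_tQU$. Here $W\in L^2(0,T;\V)$ is the unique solution of
\begin{equation}\label{wave}
\int_0^T\Big(\zeta''m(U,U')+\zeta a(W,W')-\zeta\int_{\Omega\times Y} f\cdot U'\Big)dt=\zeta(0)m(u^1,U')-\zeta'(0)m(u^0,U')
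\end{equation}
for all $W'\in\V$ and $\zeta\in C_c^\infty([0,T))$.

Suppose in addition that $u_h^j\sts u^j\in H_0$, that $a_h[u_h^0]\to\|\A^{1/2}u^0\|^2$, and that $Qf_h\sts Qf$ with $\rho^{-1}Qf\in L^2(0,T;H_0)$. If $s\to\infty$, let $s^{-1}f_{h*}\to0$ in $H^1(0,T;L^2)$. Then both convergences are strong for every $t$, and $a_h[u_h(t)]\to a[W(t)]$.
\end{theorem}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Proposition \ref{p:coer}}

Only the lower bound for $\C_\delta^{\rm hom}$ needs proof. For a.e.\ $x_3$, a competitor has $Z_*=M+\sym\nabla_y\varphi$, with $M=A-x_3B$ and $\varphi$ periodic. Let $v=P(My+\varphi)$, with $P$ from \eqref{P}. Then $v-My$ equals $\varphi$ near $\partial Y$, so it is periodic and $\int_Y\sym\nabla v=M$. By \eqref{P}, $|M|^2\le C\int_{Y_1}|Z_*|^2$. Integration over $I$ gives the bound. \qed

\subsection{Proofs for Section \ref{s:res}}

\noindent{\bf Step 1. Estimates.} By \eqref{pq}, $e_d^y(q)=h^{-\tau/2}\mu\,\U e_h(u-\tilde u)$. Lemma \ref{l:ext} therefore gives
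\begin{equation}\label{est1}
\|e_h(p)\|^2+\|e^y_d(q)\|^2\le Ca_h[u].
\end{equation}
By Lemma \ref{l:korn}, the left side controls the squared $L^2$ norms of $(p_*,hp_3)$ and $(q_*,\min(1,d)q_3)$. In (B),
\[
\pi u=(shp_*,hp_3)+\U^*(q_*,s^{-1}q_3),\qquad sh\le1,\quad s^{-1}\le C\min(1,d).
\]
For membrane fields $p_3$ and $q_3$ are odd in $x_3$, so $\|p_3\|\le h\|e_h(p)\|$ and $\|q_3\|\le d\|e^y_d(q)\|$. Hence
\begin{equation}\label{est2}
\|u\|^2\le\|\pi u\|^2\le Ca_h[u]\qquad\text{in (B), and for membrane fields in (M).}
\end{equation}
Since $\pi$ is the identity in (M), testing \eqref{eq:h} with $u_h$ gives the bound of Theorem \ref{t:res} in every regime. In (M), Lemma \ref{l:ext} also gives $\|p_h\|+\|q_h\|\le C\|u_h\|\le C$.

\medskip\noindent{\bf Step 2. Compactness.} Pass to a subsequence along which the bounded quantities above converge weakly. Lemmas \ref{l:korn} and \ref{l:sv} give assertion 1. In (M) they give the claims about $p_{h*}$ and $e_h(p_h)$, because $hp_{h3}\to0$.

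Lemma \ref{l:korn}, with $\hat x$ as a parameter, gives assertion 3 with $q\in L^2(\omega;\V_0)$. In (M) with $\delta=0$ we use here that $dq_{h3}\to0$ and $\|\partial_3q_{h3}\|\le Cd$, so that $q$ is independent of $x_3$.

It remains to describe the limit $\fb$ of $p_{h3}$ in (M). It is independent of $x_3$, as $\|\partial_3p_{h3}\|\le Ch$. With $Z^h=e_h(p_h)$ and $i,j\in\{1,2\}$, we have the identity
\[
\frac h{\eps^2}\,\eps^2\partial_i\partial_jp_{h3}=d\,(\eps\partial_iZ^h_{j3}+\eps\partial_jZ^h_{i3})-\partial_3Z^h_{ij}.
\]
We pass to the limit by rule \eqref{rule}. If $\kappa<\infty$, this gives $\kappa\nabla_y^2\fb=-\partial_3Z_*$. The right side is in $L^2$, because $Z_*$ is affine in $x_3$ when $\delta=0$. If $\kappa=\infty$, we first multiply by $\eps^2/h$ and obtain $\nabla_y^2\fb=0$ on $\Y$, so $\fb=\fb(\hat x)$.

Thus $W=(\fa,\fb,q)\in\V$, and assertions 1--3 imply $\pi u_h\wts U$.

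\medskip\noindent{\bf Step 3. Passage to the limit.} Take $v_h=h^{\tau/2}p'_h+s^{-1}\U^*q'_h$, with $p_h'\in V$ and $q_h'\in L^2(\omega;H^1_{00})$ such that
\[
e_h(p_h')\sts Z',\qquad e^y_d(q_h')\to Z'^0,\qquad\pi v_h\sts U'.
\]
By \eqref{pq} and \eqref{est1},
\[
a_h(u_h,v_h)=\int_{\Omega_1}\C_1e_h(p_h):e_h(p'_h)+\int_{\Omega\times Y_0}\C_0e^y_d(q_h):e^y_d(q_h')+O(\mu).
\]
Since $u_h\cdot v_h=\pi^{-2}(\pi u_h)\cdot\pi v_h$ and $Q^2=Q$, the limit of \eqref{eq:h} is
\begin{equation}\label{lim}
\int_{\Omega\times Y_1}\C_1Z:Z'+\int_{\Omega\times Y_0}\C_0Z^0:Z'^0+\lambda m(U,U')=\int_{\Omega\times Y}f\cdot U'.
\end{equation}
We make three choices. In each, the strains are read off from \eqref{KL}.

\emph{(a) Correctors.} Let $\theta\in C_c^\infty(\omega)$, and let $X\in\Cor_\delta$ be given by smooth $\varphi,\psi,g$, with $g=0$ if $0<\delta<\infty$. Take $q_h'=0$ and
\[
p_h'=h\theta\int_0^{x_3}g^\eps+\begin{cases}\eps\theta\varphi^\eps,&\delta>0,\\ \Lambda_h(\eps\theta\varphi^\eps,\eps^2\theta\psi^\eps),&\delta=0.\end{cases}
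\]
In (M) with $\kappa<\infty$ we allow only $\psi=0$. Then $Z'=\theta X$ and $U'=0$, so $\int_{Y_1\times I}\C_1Z:X=0$ for a.e.\ $\hat x$. Apart from the restricted case, this says that $Z(\hat x,\cdot)$ is a minimiser in the definition of $\C^{\rm hom}_\delta$.

In the restricted case, Step 2 gives $Z_*=\sym\nabla\fa+\sym\nabla_y\varphi_0-\kappa x_3\nabla_y^2\fb$ for some periodic $\varphi_0$. Varying $g$ gives $(\C_1Z)n=0$. By \eqref{red}, the even and odd parts in $x_3$ then decouple. Varying $\varphi$ shows that the even part is the in-plane block of a minimiser for $\C_0^{\rm hom}[\sym\nabla\fa,0]$.

\emph{(b) Stiff fields.} Take $q'_h=0$. In (B) take $p_h'=\Lambda_h(\fa',\fb')$, so that $Z'=E(\fa',\fb')$. In (M) take $p_h'=\Lambda_h(\fa',h\fb'^\eps)$, with $\fb'$ smooth, compactly supported in $\hat x$, and independent of $y$ if $\kappa=\infty$. Then $Z'=E(\fa',0)-\kappa x_3\iota(\nabla^2_y\fb')$, without the last term if $\kappa=\infty$. In each case $U'$ is the displacement of $W'=(\fa',\fb',0)$. By (a), identity \eqref{lim} is \eqref{eq:0} for this $W'$.

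\emph{(c) Soft fields.} Take $p'_h=0$. If $\delta>0$, take a fixed $q_h'=q'\in L^2(\omega;H^1_{00})$. If $\delta=0$, take smooth $\varphi(\hat x,y)$, $\psi(\hat x,y)$, $g(x,y)$, compactly supported in $(\hat x,y)\in\omega\times Y_0$, and
\[
q_h'=d\int_0^{x_3}g+\begin{cases}\Lambda_d^y(\varphi,d\psi)&\text{in (M), with }q'=(\varphi,\psi),\\ \Lambda_d^y(\varphi,\psi)&\text{in (B3), with }q'=\Lambda_1^y(\varphi,\psi).\end{cases}
\]
Then $Z'^0=\iota(\sym\nabla_yq'_*)+\sym(g\otimes n)$. Varying $g$ alone gives $(\C_0Z^0)n=0$, so \eqref{red} applies. For every $\delta$, identity \eqref{lim} becomes \eqref{eq:0} for $W'=(0,0,q')$.

The triples in (b) and (c) span a dense subspace of $\V$, so $W$ solves \eqref{eq:0}. The solution is unique, and hence the whole sequence $\pi u_h$ converges.

\medskip\noindent{\bf Step 4. Strong convergence.} The maps $F_h:\pi^{-1}f_h\mapsto\pi u_h$ and $F:f\mapsto U$ are symmetric in unweighted $L^2$. If $g_h\sts g$, two applications of the weak result give
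\[
\|F_hg_h\|^2=\int g_h\cdot F_h^2g_h\to\int g\cdot F^2g=\|Fg\|^2.
\]
This completes the proof of Theorem \ref{t:res}. \qed

\subsection{Proofs for Section \ref{s:spec}}

By \eqref{est2} and Lemma \ref{l:korn}, the operators concerned have uniformly bounded inverses. We work with these inverses and with $r=1/\lambda$, using the weighted norms. Recall that $\dist(r,\sigma(R))=\inf_{\|f\|=1}\|(R-r)f\|$ for self-adjoint $R$.

\medskip\noindent{\bf A. Proof of Theorem \ref{t:strip}}

Let $\chi(x_3)$ be smooth with values in $[0,1]$. Let $L,L'$ be intervals of length at least $1$ that coincide near the support of $\chi$. For $u=\St_L^{-1}f$ and $v=\St_{L'}^{-1}g$, test the two equations with $\chi v$ and $\chi u$ and subtract:
\[
(\chi u,g)-(\chi f,v)=\int\chi'\,\big(\C_0\sym(u\otimes n):e_1^y(v)-\C_0e_1^y(u):\sym(v\otimes n)\big).
\]
By Lemma \ref{l:korn}, $\|\chi\St_L^{-1}-\St_{L'}^{-1}\chi\|\le C\|\chi'\|_\infty$. Therefore
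\begin{equation}\label{move}
\|(\St_{L'}^{-1}-r)\chi f\|\le\|(\St_L^{-1}-r)f\|+C\|\chi'\|_\infty\|f\|.
\end{equation}
Fix cut-offs $\chi_d$ equal to $1$ on $(-\infty,d/4]$ and to $0$ on $[d/2,\infty)$, with $|\chi_d'|\le C/d$. By rescaling, $\mathring\A_d$ is unitarily equivalent to $\St_{(0,d)}$.

If $f$ is a unit eigenvector of $\St_{(0,d)}^{-1}$, one of $\chi_df$ and $(1-\chi_d)f$ has norm at least $1/2$. Apply \eqref{move} with $L'=(0,\infty)$ or $L'=(-\infty,d)$. It shows that the eigenvalue is within $C/d$ of $\sigma(\St_+^{-1})\cup\sigma(\St_-^{-1})$.

Conversely, let $f$ be a unit approximate eigenvector of $\St_+^{-1}$. Then $\|\chi_df\|\to1$, and by \eqref{move} $\chi_df$ is an approximate eigenvector of $\St_{(0,d)}^{-1}$ for all large $d$. The other end gives $\St_-$. Under planar symmetry the mirror map exchanges $\St_+$ and $\St_-$. Adding to $\chi_df$ its mirror image in $x_3=d/2$, which is orthogonal to it, gives an approximate eigenvector that is a membrane field.

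Next, translate an approximate eigenvector of $\St_\R^{-1}$ towards $+\infty$ and multiply by $1-\chi_d$, with $d$ large. The resulting sequence is weakly null, so \eqref{move} gives $\sigma(\St_\R)\subset\sigma_{\rm ess}(\St_+)$. Adding mirror images to the translates proves the membrane statement for $\St_\R$.

For the reverse inclusion, let $f_k$ be a weakly null unit sequence with $(\St_+^{-1}-r)f_k\to0$, $r>0$. Then $f_k=r^{-1}\St_+^{-1}f_k+o(1)$ tends to zero on bounded sets, by Rellich's theorem. Thus $\|(1-\chi_d)f_k\|\to1$, and \eqref{move} gives $\dist(r,\sigma(\St_\R^{-1}))\le C/d$ for every $d$. The same arguments apply to $\St_-$.

Finally, the Fourier transform in $x_3$ decomposes $\St_\R$ into operators on $Y_0$, with $\partial_3$ replaced by $\mathrm i\xi$. Their lowest eigenvalue $\alpha(\xi)$ is continuous. Lemma \ref{l:korn}, applied to $\mathrm e^{\mathrm i\xi x_3}u(y)$ on $Y_0\times I$, gives $\alpha(\xi)\ge C^{-1}(1+\xi^2)$. Hence $\sigma(\St_\R)=[m_0,\infty)$ with $m_0=\min\alpha$. For $\delta=\infty$ we have $\A_0\ge\alpha(0)\ge m_0$. \qed

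\medskip\noindent{\bf B. Splitting of the inverse}

Let $R^0_h=(s^2\mathring\A_d)^{-1}$ and $R^0=\A_0^{-1}$. Extend both by zero on the orthogonal complements of their spaces, and let them act in $H$ with $\hat x$ as a parameter. Regard $J$ as a map from $L^2(\omega)$ to $H$, and put
\[
R^1=J(\A^{\rm hom})^{-1}J^*,\qquad R=R^1+R^0.
\]
The operator $R^1$ is compact. For $\lambda=0$ and $f=\rho Qg$, problem \eqref{eq:0} separates into a stiff and a soft equation. Their contributions to $QU$ are $R^1g$ and $R^0g$. Hence $R=\A^{-1}\mathcal P$.

\begin{lemma}\label{l:split}
If $g_h\wts g$, then $\A_h^{-1}g_h\wts Rg$ and $\U^*R_h^0\U g_h\wts R^0g$. Moreover,
\begin{equation}\label{norm}
\big\|\A_h^{-1}-\U^*(R^1+R^0_h)\U\big\|_{L^2\to L^2}\to0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{est2}, $u_h=\A_h^{-1}g_h$ is bounded. Along a subsequence, apply Theorem \ref{t:res} with $\lambda=1$ and $f_h=\rho_h(g_h+u_h)$. The mass terms cancel, leaving \eqref{eq:0} with $\lambda=0$ and $f=\rho Qg$. Assertions 1--3 give
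\begin{equation}\label{parts}
\tilde u_h\to R^1g\ \text{ in }L^2(\Omega),\qquad u_h-\tilde u_h\wts R^0g.
\end{equation}
In (M) we have used $\|\tilde u_{h3}\|\le Ch$ from Step 1. The limits do not depend on the subsequence.

The field $v_h=\U^*R_h^0\U g_h$ solves the Dirichlet problem on the inclusions. That is, $v_h$ vanishes on $\Omega_1$, and $a_h(v_h,w)=(g_h,w)$ for all $w\in V$ vanishing on $\Omega_1$. For $w=u_h-\tilde u_h-v_h$ we get from \eqref{est1}
\[
a_h[w]=-a_h(\tilde u_h,w)\le C\mu\|e_h(p_h)\|\,a_h[w]^{1/2}\le C\mu\, a_h[w]^{1/2}.
\]
So $\|w\|\le C\mu$ by \eqref{est2}, and the first two claims follow from \eqref{parts}.

Since $R^1$ is compact and $R^1g$ is independent of $y$, we also have $\U^*R^1\U g_h\to R^1g$ in $L^2(\Omega)$. Thus the operator in \eqref{norm} sends $g_h$ to a null sequence. Every bounded sequence has a two-scale convergent subsequence, so \eqref{norm} follows.
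\end{proof}

\noindent{\bf C. Proof of Theorem \ref{t:spec}}

\smallskip\noindent{\bf Step 1. The spectrum of $\A$.} All of $\sigma(R^0)$ is essential, since $\hat x$ is a parameter. By Weyl's theorem, $\sigma(\A)$ consists of $\sigma(\A_0)$ and at most countably many isolated eigenvalues.

Let $\lambda\notin\sigma(\A_0)$. The equation $w=\lambda Rw$ means that $w=Jc+q$ with $\A^{\rm hom}c=\lambda J^*w$ and $q=\lambda R^0w$. The last equation is equivalent to
\[
q=\sum_k\frac{\lambda\,(m_k\cdot c)}{\eta_k-\lambda}\,\phi_k,
\]
and the other then reads $\A^{\rm hom}c=\beta(\lambda)c$. Hence $\sigma(\A)=\sigma(\A_0)\cup\Sigma$, and $\Sigma$ is at most countable.

It remains to show that every pole $\eta_k$, with $m_k\ne0$, lies in $\overline\Sigma$. The number of negative eigenvalues of $\A^{\rm hom}-\beta(\lambda)$ is finite, and it is locally constant away from $\Sigma$ and the poles. As $\lambda\uparrow\eta_k$, we have $\beta(\lambda)m_k\cdot m_k\to+\infty$. Testing with $c=\theta m_k$, for $\theta$ in any finite-dimensional subspace of $C_c^\infty(\omega)$, shows that this number tends to infinity. So $\Sigma$ accumulates at $\eta_k$.

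\smallskip\noindent{\bf Step 2. Points that are attained.} By Lemma \ref{l:split} and symmetry, as in Step 4 above, $\A_h^{-1}\U^*g\sts Rg$. So $\|(\A_h^{-1}-r)\U^*g\|\to\|(R-r)g\|$ and $\|\U^*g\|\to\|g\|$. Every $r\in\sigma(R)$ is therefore a limit of points of $\sigma(\A_h^{-1})$.

The same holds for any limit $r>0$ of points $r_h\in\sigma(R_h^0)$. Indeed, $r_h$ is an eigenvalue of $\U^*R_h^0\U$ whose multiplicity is at least the number $N_h$ of inclusions. Choose a unit eigenvector $g_h$ such that $\U g_h$ is orthogonal to the first $N_h-1$ vectors of a fixed orthonormal basis of $H$. Then $\U g_h\rightharpoonup0$, so $R^1\U g_h\to0$. By \eqref{norm}, $(\A_h^{-1}-r)g_h\to0$.

\smallskip\noindent{\bf Step 3. There are no other points.} Let $\A_h^{-1}u_h=r_hu_h$ with $\|u_h\|=1$ and $r_h\to r>0$. Along a subsequence $u_h\wts u$, and Lemma \ref{l:split} gives $Ru=ru$. If $u\ne0$, then $r\in\sigma(R)$. If $u=0$, then $R^1\U u_h\to0$, and \eqref{norm} gives $\dist(r,\sigma(R_h^0))\to0$. For $\delta=\infty$ we have $s=1$, so Theorem \ref{t:strip} completes the proof.

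For $\delta<\infty$ we show that the second alternative also gives $r\in\sigma(R)$. It cannot occur in (B1), where $\|R_h^0\|\le Ch^2$. Otherwise there are unit eigenfunctions $\phi_h$ of $s^2\mathring\A_d$ whose eigenvalues tend to $1/r$, so $s\|e^y_d(\phi_h)\|\le C$. By Lemma \ref{l:korn} they are bounded in $H^1$, except in (M) with $\delta=0$. There $\phi_{h*}$ is bounded in $H^1$, and $\|\phi_{h3}\|\le Cd$ by oddness.

Along a subsequence, therefore, $\phi_h\to\phi\ne0$ in $L^2$. Lemma \ref{l:split} with $g_h=\U^*\phi_h$ gives $R^0\phi=r\phi$. By Step 1, $r\in\sigma(R)$.

\smallskip\noindent{\bf Step 4. Multiplicities in (B1).} Here $\|\A_h^{-1}-\U^*R^1\U\|\to0$. The nonzero eigenvalues of $\U^*R^1\U$ are those of $(R^1)^{1/2}\U\U^*(R^1)^{1/2}$, which tends to $R^1$ in norm. The min--max principle gives the convergence of each eigenvalue. If the unit eigenfunctions satisfy $u_h\wts u$, then $u_h=r_h^{-1}\U^*R^1\U u_h+o(1)$ converges in $L^2(\Omega)$ to $r^{-1}R^1u=u$. \qed

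\subsection{Proofs for Section \ref{s:evol}}

This is the usual passage from resolvents to waves, cf.\ \cite{Pa,BCVZ}. Let $\mathcal E_h=a_h[u_h]+\|u_h\|^2+\|\partial_tu_h\|^2$. When $s\to\infty$, integration by parts in $t$ and \eqref{est2} give
\begin{equation}\label{work}
\Big|\int_0^t\!\!\int_\Omega f_{h*}\cdot\partial_tu_{h*}\Big|\le C\|s^{-1}f_{h*}\|_{H^1(0,T;L^2)}\sup_{[0,t]}\mathcal E_h^{1/2}.
\end{equation}
The energy identity and Gronwall's lemma now bound $\mathcal E_h$. Step 2 of the proof of Theorem \ref{t:res}, with $t$ as a parameter, provides a weak limit $W\in L^2(0,T;\V)$. The field $w_h=\int\zeta u_h\,dt$ solves \eqref{eq:h} with $\lambda=1$ and the load
\[
\int\zeta f_h\,dt+\rho_h\Big(w_h-\int\zeta''u_h\,dt+\zeta(0)u^1_h-\zeta'(0)u^0_h\Big).
\]
Theorem \ref{t:res} therefore gives \eqref{wave}.

For zero data, the second primitive $X$ of $W$ from $t=0$, with displacement $U_X$, satisfies $m(\partial_t^2U_X,U')+a(X,W')=0$. Taking $W'=\partial_tX$ gives $X=0$. This proves uniqueness and the first part of the theorem.

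For the second part, linearity and \eqref{work} allow us to replace $f_h$ by $Qf_h$. By \eqref{res} and the Stone--Weierstrass theorem, $\Phi(\A_h)$ converges to $\Phi(\A)\mathcal P$ in both senses of \eqref{res}, for continuous $\Phi$ vanishing at infinity. If $g_h\sts g\in H_0$, then $\Phi(\A_h)g_h\sts\Phi(\A)g$ for every bounded continuous $\Phi$. Indeed, $\|g_h-\lambda(\A_h+\lambda)^{-1}g_h\|$ tends to zero as $h\to0$ and then $\lambda\to\infty$.

Any weak limit of $(\A_h+1)^{1/2}u_h^0$ has projection $(\A+1)^{1/2}u^0$ onto $H_0$, as one sees by applying $(\A_h+1)^{-1/2}$. The norms converge by assumption, so this sequence converges strongly. Duhamel's formula expresses $(\A_h+1)^{1/2}u_h(t)$ and $\partial_tu_h(t)$ through bounded continuous functions of $\A_h$ applied to $(\A_h+1)^{1/2}u^0_h$, $u_h^1$ and $\rho_h^{-1}Qf_h$. Both therefore converge strongly for each $t$.

In particular $a_h[u_h(t)]\to\|\A^{1/2}QU(t)\|^2$. This equals $a[W(t)]$, since $f=Qf$ and \eqref{wave} give $a(W(t),W')=0$ whenever $QU'=0$. Finally, Theorem \ref{t:res} gives the strong convergence of $\pi\lambda(\A_h+\lambda)^{-1}u_h(t)$. Letting $\lambda\to\infty$, and using \eqref{est2} in (B), gives that of $\pi u_h(t)$. \qed

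\appendix
\section{Appendix}

\subsection{Korn inequalities}

The first lemma is the classical scaling argument of plate theory, see \cite{Ci}.

\begin{lemma}\label{l:korn}
\begin{enumerate}
\item Let $(G,\gamma)$ be $(\omega,\gamma_{\rm D})$ or $(Y_0,\partial Y_0)$. If $l\le1$ and $u\in H^1(G\times I;\R^3)$ vanishes on $\gamma\times I$, then $\|(u_*,lu_3)\|_{H^1}\le C\|e_l(u)\|$. If $l\to0$ and $e_l(u_l)$ is bounded, every weak limit of $(u_{l*},lu_{l3})$ is $\Lambda_1(\fa,\fb)$ for some $\fa\in H^1_\gamma(G;\R^2)$, $\fb\in H^2_\gamma(G)$.
\item If $|L|\ge1/2$ and $u\in H^1(Y_0\times L;\R^3)$ vanishes on $\partial Y_0\times L$, then $\|u\|_{H^1}\le C\|e^y_1(u)\|$, with $C$ independent of $L$. If $d$ is bounded away from zero, then $\|q\|+\|\nabla_yq\|+d^{-1}\|\partial_3q\|\le C\|e^y_d(q)\|$ on $H^1_{00}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=(u_*,lu_3)$. The in-plane, shear and vertical entries of $e_1(w)$ are those of $e_l(u)$ multiplied by $1$, $l$ and $l^2$. Korn's inequality on $G\times I$ gives the bound. A weak limit satisfies $\partial_3w_3=0$ and $\partial_3w_*=-\nabla w_3$, so it is $\Lambda_1(\fa,\fb)$. The regularity and boundary values of $\fa$, $\fb$ and $\nabla\fb$ follow from those of $w$.

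For part 2, cut $L$ into intervals with lengths in $[1/2,1]$ and apply part 1 to each. Rescaling gives the last inequality for $d\ge1/2$, and part 1 gives it for the remaining $d$.
\end{proof}

\subsection{Two-scale limits of strains}

Consider a linear differential identity in $\eps\partial_1,\eps\partial_2,\partial_3$ between two-scale convergent sequences, whose coefficients are convergent constants. Test it with $\theta^\eps$, $\theta\in C_c^\infty(\Omega\times\Y)$, and move the derivatives onto $\theta^\eps$. This shows that the limits satisfy the same identity in $\Omega\times\Y$, with the substitution
\begin{equation}\label{rule}
\eps\partial_1\mapsto\partial_{y_1},\qquad\eps\partial_2\mapsto\partial_{y_2},\qquad\partial_3\mapsto\partial_3.
\end{equation}

\begin{lemma}\label{l:sv}
If $p_{h*}\rightharpoonup\fa-x_3\nabla\fb$ in $H^1(\Omega)$ and $e_h(p_h)\wts Z$, then $Z-E(\fa,\fb)\in L^2(\omega;\Cor_\delta)$.
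\end{lemma}

\begin{proof}
Fix $\theta\in C_c^\infty(\omega)$ and expand $\int_\omega\theta\,(Z-E(\fa,\fb))\,d\hat x$ in a Fourier series in $y$. Since $\Cor_\delta$ is closed, it suffices to show that each term lies in its complexification.

The constant term has zero in-plane block, by the weak convergence of $\sym\nabla p_{h*}$. So it equals $\sym(g(x_3)\otimes n)$ for some $g$. This lies in $\Cor_\delta$ for every $\delta$; for $0<\delta<\infty$ take $\varphi=\delta\int_0^{x_3}g$.

For any other term, rotate the in-plane axes so that it reads $z(x_3)\mathrm e^{ky_1}$, with $k\neq0$ imaginary. Put $\partial_3^h=h^{-1}\partial_3$. The strain $Z^h=e_h(p_h)$ satisfies the Saint-Venant identities
\begin{align*}
\partial_1^2Z^h_{22}+\partial_2^2Z^h_{11}&=2\partial_1\partial_2Z^h_{12},\\
\partial_1^2Z^h_{23}+\partial_2\partial_3^hZ^h_{11}&=\partial_1\partial_2Z^h_{13}+\partial_1\partial_3^hZ^h_{12},\\
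\partial_1^2Z^h_{33}+(\partial_3^h)^2Z^h_{11}&=2\partial_1\partial_3^hZ^h_{13}.
\end{align*}

Let $\delta>0$ and $D=\delta^{-1}\partial_3$, so that $D=0$ for $\delta=\infty$. Multiply the identities by $\eps^2$ and use \eqref{rule}. This gives
\[
z_{22}=0,\qquad kz_{23}=Dz_{12},\qquad k^2z_{33}+D^2z_{11}=2kDz_{13}.
\]
Put $v_1=z_{11}/k$, $v_2=2z_{12}/k$ and $v_3=(2z_{13}-Dv_1)/k$. The last two relations say that $Dv_2=2z_{23}$ and $Dv_3=z_{33}$. Hence $z\,\mathrm e^{ky_1}=e_\delta^y(v\,\mathrm e^{ky_1})$. For $\delta=\infty$ clearly $v\in L^2(I)$. For $\delta<\infty$ we get $v_2,v_3\in H^1(I)$, and then $Dv_1=2z_{13}-kv_3\in L^2(I)$, so $v\in H^1(I)$.

If $\delta=0$, multiply the three identities by $\eps^2$, $\eps h$ and $h^2$ instead. The limits are $z_{22}=0$, $\partial_3z_{12}=0$ and $\partial_3^2z_{11}=0$. Write $z_{11}=c_0+c_1x_3$. Then the term has the same in-plane block as $E^y(\varphi,\psi)$, where
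\[
\varphi=k^{-1}(c_0,2z_{12})\,\mathrm e^{ky_1},\qquad\psi=-k^{-2}c_1\mathrm e^{ky_1}.
\]
The remaining entries are unrestricted in $\Cor_0$.
\end{proof}

\subsection{An extension theorem for all regimes}

\begin{lemma}\label{l:ext}
There is a linear map $u\mapsto\tilde u$ on $V$, independent of $h$ for fixed $\eps$, that preserves membrane fields and satisfies
\[
\tilde u=u\ \text{ on }\Omega_1,\qquad\|\tilde u\|_{L^2(\Omega)}\le C\|u\|_{L^2(\Omega_1)},\qquad\|e_h(\tilde u)\|_{L^2(\Omega)}\le C\|e_h(u)\|_{L^2(\Omega_1)}
\]
for all $h,\eps>0$. The constant depends only on $Y_0$.
\end{lemma}

\begin{proof}
Stein's theorem \cite[Chapter VI]{St} gives one extension operator $S_0$ that is bounded from $H^k(Y_1)$ to $H^k(\R^2)$ for $k=0,1,2$. Let $f_{\rm aff}$ be the $L^2(Y_1)$-projection of $f$ onto affine functions, and put $Sf=f_{\rm aff}+S_0(f-f_{\rm aff})$ on $Y$. Then $S$ has the same bounds on $Y$ and reproduces affine functions.

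\smallskip\noindent{\bf Step 1. A left inverse of the gradient.} We construct $K$, bounded from $H^k(Y_1;\R^2)$ to $H^{k+1}(Y_1)$ for $k=0,1$, such that $K\nabla f-f$ is constant for $f\in H^1(Y_1)$.

As $Y_1$ is Lipschitz, there are finitely many $\chi_j\in C_c^\infty(\R^2)$ with sum $1$ on $Y_1$, and balls $B_j$, such that $y+tz\in Y_1$ whenever $y\in Y_1\cap\operatorname{supp}\chi_j$, $z\in B_j$ and $0\le t\le1$. Take $\theta_j\in C_c^\infty(B_j)$ with integral $1$, and define on $\R^2$
\[
M_jf(y)=\int\theta_j(z)f(y+z)\,dz,\qquad N_jv(y)=-\int_0^1\!\!\int\theta_j(z)\,z\cdot v(y+tz)\,dz\,dt.
\]
On $Y_1\cap\operatorname{supp}\chi_j$ these use only values in $Y_1$, and $f=M_jf+N_j\nabla f$ there.

The operator $M_j$ is smoothing. The Fourier symbol of $N_j$ is $\int_0^1\Theta_j(t\xi)\,dt$ for a Schwartz function $\Theta_j$, so it is $O((1+|\xi|)^{-1})$. Thus $N_j$ gains one derivative. Let $K_0v$ be the mean-zero minimiser of $\|\nabla f-v\|_{L^2(Y_1)}$ over $f\in H^1(Y_1)$. It is bounded from $L^2$ to $H^1$, because $Y_1$ is connected. The required operator is
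\[
Kv=\sum_j\chi_j\,(M_jS_0K_0v+N_jS_0v).
\]

\noindent{\bf Step 2. Planar vector fields.} Put
\[
P_0v=\nabla SKv+S(v-\nabla Kv).
\]
This extends $v$ from $Y_1$ to $Y$, is bounded in $L^2$ and in $H^1$, and satisfies $P_0\nabla f=\nabla Sf$. In particular it reproduces constant vectors.

To reproduce $y^\perp=(-y_2,y_1)$ as well, fix $\theta\in C_c^\infty(Y_1)$ with integral $1/2$ and put $\ell(v)=\int(v_1\partial_2\theta-v_2\partial_1\theta)$. Then $\ell$ vanishes on gradients and $\ell(y^\perp)=1$. The operator
\[
Pv=P_0v+\ell(v)(y^\perp-P_0y^\perp)
\]
has all the above properties and reproduces planar rigid motions. Subtracting a rigid motion and using Korn's inequality on $Y_1$, we obtain
\begin{equation}\label{P}
P\nabla=\nabla S,\qquad\|Pv\|_{L^2(Y)}\le C\|v\|_{L^2(Y_1)},\qquad\|\sym\nabla Pv\|_{L^2(Y)}\le C\|\sym\nabla v\|_{L^2(Y_1)}.
\end{equation}

\noindent{\bf Step 3. The plate.} For $u\in H^1(Y_1\times I;\R^3)$, put $\tilde u=(Pu_*,Su_3)$ at each height $x_3$. As $P$ and $S$ are bounded in $L^2$, they commute with $\partial_3$. Hence $\tilde u\in H^1(Y\times I;\R^3)$, parity in $x_3$ is preserved, and for every $d>0$
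\[
\nabla\tilde u_3+d^{-1}\partial_3\tilde u_*=P(\nabla u_3+d^{-1}\partial_3u_*),\qquad d^{-1}\partial_3\tilde u_3=S(d^{-1}\partial_3u_3).
\]
Together with \eqref{P}, this bounds each block of $e_d^y(\tilde u)$ by the same block of $e_d^y(u)$, with a constant independent of $d$.

Apply this construction in each cell of $\omega_\eps$, in the variable $y=\hat x/\eps-z$, where $\eps e_h=e_d^y$. The field changes only inside the inclusions, so the pieces form an element of $V$. Summing over the cells gives the estimates.
\end{proof}

\end{document}
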